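\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,esint}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\WO}{\mathring{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of $W^2_p$ solvability under relaxed convexity]
{A short proof of the $W^2_p$ solvability of fully nonlinear elliptic
equations under relaxed convexity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krylov proved that the Dirichlet problem for a uniformly elliptic equation
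$H(v,Dv,D^2v,x)=0$ is uniquely solvable in $W^2_p$, $p>d$, if, for large
$|D^2v|$ and in the mean over small balls, $H$ is close to convex functions
of $D^2v$. We give a short proof of this theorem in its full generality.
The a priori estimate comes from one blow-up argument, which covers the
interior and the boundary together. Existence comes from a method of
continuity that starts at the Laplacian and needs neither convexity nor
differentiability of $H$.
\end{abstract}

\maketitle

\section{Introduction}

The $W^2_p$ theory of fully nonlinear uniformly elliptic equations
\begin{equation}\label{eq}
H[v](x):=H(v(x),Dv(x),D^2v(x),x)=0
\end{equation}
goes back to the interior estimates of Caffarelli \cite{Ca,CC}. Winter
\cite{Wi} carried them up to the boundary and solved the Dirichlet problem
for convex $H$. The method was later adapted to operators that are convex
only at infinity; see \cite{PT} and, for a recent global result,
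\cite{DHL}. It relies on contact sets of paraboloids, a $W^2_\varepsilon$
estimate, cube decompositions, and flattening of the boundary. In these
works the oscillation in $x$ is measured against an operator frozen at the
center of a ball, which leaves out general VMO coefficients (see the
discussion in \cite{Kr17}).

Such coefficients were treated by Krylov \cite{Kr10} and by Dong, Krylov,
and Li \cite{DKL}. In \cite{Kr13} Krylov then obtained global solvability
without convexity of $H$, and this is the theorem we reprove. His argument
has two parts. The a priori estimate combines the Evans--Krylov theorem
with Lin's $W^2_\varepsilon$ estimate \cite{Lin}, separate boundary
estimates, and a Fefferman--Stein inequality in domains for sharp
functions with a small exponent. Existence rests on the solvability of a
cut-off equation $\max(H[v],P[v]-K)=0$, which is the subject of a separate
paper \cite{Kr12}. The generalization in \cite{Kr17} keeps both parts.

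Our proof uses neither the cut-off equation nor the $W^2_\varepsilon$
estimate, and the equation is never transformed near the boundary. It is
based on two observations.

The first is that blow-up limits of solutions are quadratic polynomials, by
the Evans--Krylov theorem. A convex operator has a supporting plane at the
Hessian of such a polynomial. This plane is a linear operator with constant
coefficients, and it turns weak convergence of Hessians into strong
convergence. Hence the mean oscillation of the Hessian is small compared
with its maximal function.

The second is that the a priori estimate already implies existence. Join
$H$ to the Laplacian by a segment. The implicit function theorem cannot
move us along it, since $H$ is only Lipschitz. But the increment of the
operator is itself elliptic, so it has a monotone approximation by second
differences. This approximation is a compact perturbation whose size is
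bounded independently of the mesh. Schauder's theorem therefore makes a
step of fixed length, and monotonicity lets the mesh tend to zero.

Several ideas are borrowed. Bounding the mean oscillation of $D^2v$ by
maximal functions is the strategy of \cite{Kr10,DKL,Kr13}, and the passage
to $L_p$ adapts the argument of Fefferman and Stein \cite{FS}. For the
Laplacian in the interior, Lewenstein-Sanpera and Ros-Oton \cite{LR} proved
an oscillation bound by blow-up and a Liouville theorem, following Simon
\cite{Si}; theirs is the work closest to our Section \ref{s:osc}. Gaining
strong convergence from convexity is a familiar device \cite{Ev90}. Steps
of fixed length imitate the theory of relatively bounded perturbations
\cite{Ka}. Passing to the limit in monotone approximations is the method of
Evans \cite{Ev80} and of Barles and Souganidis \cite{BS}; for measurable
data compare \cite{CCKS}. Monotone differences also appear, for another
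purpose, in \cite{Kr12}. To our knowledge, Theorem \ref{t:cont} and the use
of a supporting plane in place of Lin's estimate are new.

\section{Main result}

Fix $p\in(d,\infty)$, $\delta\in(0,1]$, $K_0\ge0$, and a bounded open set
$\Omega\subset\bR^d$ with $C^2$ boundary. We write $\cS$ for the symmetric
$d\times d$ matrices, $a:M=\tr(aM)$, $|M|^2=M:M$, and
\[
\cS_\delta=\{a\in\cS:\delta I\le a\le\delta^{-1}I\}.
\]
A Lipschitz function on $\cS$ is called \emph{$\delta$-elliptic} if its
gradient lies in $\cS_\delta$ wherever it exists. Such functions have
Lipschitz constant at most $\sqrt d/\delta$, and the class is closed under
locally uniform convergence. As usual, $B_r(z)$ is an open ball and
$B_r=B_r(0)$. We put $\Omega_r(z)=\Omega\cap B_r(z)$ and denote by
$\WO^2_p(\Omega)$ the functions in $W^2_p(\Omega)\subset C^1(\bar\Omega)$
that vanish on $\partial\Omega$.

\begin{assumption}\label{a1}
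The function $H(u,x)$ of $x$ and $u=(u',u'')$, where
$u'=(u'_0,\dots,u'_d)\in\bR^{d+1}$ and $u''\in\cS$, is measurable in $x$
and Lipschitz in $u$. Wherever it is differentiable in $u$,
\[
H_{u''}\in\cS_\delta,\qquad -K_0\le H_{u'_0}\le0,\qquad
|H_{u'_k}|\le K_0\quad(k=1,\dots,d).
\]
\end{assumption}

\begin{assumption}\label{a2}
We have $H(u,x)=F(u'',x)+G(u,x)$, where
\[
|G(u,x)|\le K_0|u'|+\bar G(x),\qquad \bar G\in L_p(\Omega).
\]
\end{assumption}

The last assumption involves a parameter $\theta\in(0,1]$.

\begin{assumption}\label{a3}
The function $F$ is measurable in $x$, Lipschitz in $u''$ with constant
$K_0$, and $F(0,x)=0$. There are $R_0\in(0,1]$ and $t_0\ge0$ such that to
each $z\in\Omega$ and $r\in(0,R_0]$ there corresponds a convex
$\delta$-elliptic function $\bar F=\bar F_{z,r}$ on $\cS$ with
$\bar F(0)=0$ and
\begin{equation}\label{vmo}
\fint_{\Omega_r(z)}\sup_{t>t_0}t^{-1}|F(tu'',x)-\bar F(tu'')|\,dx\le\theta
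\qquad\text{whenever }|u''|=1.
\end{equation}
\end{assumption}

\begin{theorem}[Krylov \cite{Kr13}]\label{t:main}
There is $\theta=\theta(d,p,\delta,\Omega)\in(0,1]$ for which Assumptions
\ref{a1}--\ref{a3} imply the following.

\textup{(i)} For every $g\in W^2_p(\Omega)$ exactly one
$u\in W^2_p(\Omega)$ satisfies $H[u]=0$ a.e.\ in $\Omega$ and
$u-g\in\WO^2_p(\Omega)$.

\textup{(ii)} With $N=N(K_0,d,p,\delta,R_0,\Omega)$,
\[
\|u\|_{W^2_p(\Omega)}\le
N\big(\|\bar G\|_{L_p(\Omega)}+\|g\|_{W^2_p(\Omega)}+t_0\big).
\]
\end{theorem}

Uniqueness is classical. Let $L=a:D^2+b\cdot D-c$ have measurable
coefficients with $a\in\cS_\delta$, $|b_k|\le K_0$, and $0\le c\le K_0$.
Aleksandrov's estimate \cite[Theorem 9.1]{GT} states that, for bounded open
$V$ and $w\in W^2_d(V)\cap C(\bar V)$,
\begin{equation}\label{abp}
\sup_Vw\le\sup_{\partial V}w^++N\|(Lw)^-\|_{L_d(V)},\qquad
N=N(d,\delta,K_0,V).
\end{equation}
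For $u,v\in W^2_p(\Omega)$ we have $H[u]-H[v]=L(u-v)$ with such an $L$.
(Mollify $H$ in its first argument, integrate the gradient along a segment,
and take a weak$^*$ limit of the coefficients.) Therefore
\begin{equation}\label{stab}
\sup_\Omega|u-v|\le N\|H[u]-H[v]\|_{L_d(\Omega)}
\qquad\text{if }u-v\in\WO^2_p(\Omega).
\end{equation}
The rest of the theorem is proved in Section \ref{s:proof}.

\begin{remark}
This is Theorem 2.1 of \cite{Kr13}. The monotonicity of $G$ in $u'_0$
assumed there follows from Assumption \ref{a1}. The norm of $g$, printed as
$W^{1,2}_p$ in the arXiv version, is that of $W^2_p$, as in \cite{Kr17}.
Our proof uses \eqref{vmo} only in the weaker form in which the supremum
stands outside the integral.
\end{remark}

Apart from \eqref{abp} and Lemma \ref{l:ek} below, we use two facts about
elliptic equations, both linear with constant coefficients
\cite[Theorems 9.15 and 9.11]{GT}. The Laplacian maps $\WO^2_p(\Omega)$
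onto $L_p(\Omega)$. For constant $a\in\cS_\delta$, $1<s<\infty$, and balls
$B'\Subset B$,
\begin{equation}\label{cz}
\|D^2w\|_{L_s(B')}\le N\big(\|a:D^2w\|_{L_s(B)}+\|w\|_{L_s(B)}\big),
\qquad w\in W^2_s(B).
\end{equation}
We also recall Morrey's inequality: for $q>d$,
\begin{equation}\label{morrey}
\sup_{B_r(z)}|Dw-Dw(z)|\le N(d,q)\,r
\Big(\fint_{B_r(z)}|D^2w|^q\,dx\Big)^{1/q}.
\end{equation}
It shows that a function in $W^2_q$ has a second-order Taylor expansion at
every $L_q$-Lebesgue point of its Hessian. For such a function and compact
$\Gamma$, the area formula \cite{MM} gives
\begin{equation}\label{area}
|Dw(\Gamma)|\le\int_\Gamma|\det D^2w|\,dx.
\end{equation}
Constants denoted by $N$ may change from line to line.

\section{A Liouville theorem for the simplest equation}

Let $\bar F$ be convex and $\delta$-elliptic with $\bar F(0)=0$. A
continuous function $v$ is a \emph{viscosity solution} of $\bar F(D^2v)=0$
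if, for all $\phi\in C^2$, we have $\bar F(D^2\phi)\le0$ at strict local
minima of $v-\phi$ and $\bar F(D^2\phi)\ge0$ at strict local maxima. We
quote the Evans--Krylov estimates \cite{Ev82,Kr83} in the following form.
For the ball see \cite[Theorem 6.6]{CC}. For the half-ball see
\cite[Lemma 4.1]{SS}, restated as \cite[Lemma 2.2]{LZ}.

\begin{lemma}\label{l:ek}
Let $U$ be $\bR^d$ or $\{x_1>0\}$. Let $v\in C(\overline{U\cap B_1})$ be a
viscosity solution of $\bar F(D^2v)=0$ in $U\cap B_1$ that vanishes on
$\partial U\cap B_1$. Then for some polynomial $P$ of degree at most two
\[
|v(x)-P(x)|\le N|x|^{2+\alpha}\sup_{U\cap B_1}|v|,\qquad x\in U\cap B_{1/2},
\]
where $\alpha>0$ and $N$ depend only on $d$ and $\delta$.
\end{lemma}

\begin{corollary}\label{c:liou}
Let $U$ be $\bR^d$ or an open half-space. Let $v\in C(\bar U)$ be a
viscosity solution of $\bar F(D^2v)=0$ in $U$ that is affine on
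$\partial U$ and satisfies $|v|\le N(1+|x|^2)$. Then $v$ is a polynomial of
degree at most two.
\end{corollary}

\begin{proof}
After a rigid motion and the subtraction of an affine function, Lemma
\ref{l:ek} applies to $R^{-2}v(Rx)$ for all $R\ge1$. It yields polynomials
$P_R$ of degree at most two with $|v-P_R|\le NR^{-\alpha}|x|^{2+\alpha}$ in
$U\cap B_{R/2}$. Let $R\to\infty$.
\end{proof}

\section{Interior and boundary oscillation estimate}\label{s:osc}

For a given function $u$ set $m(z,r)=\fint_{\Omega_r(z)}D^2u\,dx$.

\begin{lemma}\label{l:osc}
For $q>d$ and $\varepsilon>0$ there is an integer
$n=n(\varepsilon,q,d,\delta,\Omega)\ge1$ with the following property. Let
$A(M,x)$ be measurable in $x$ and $\delta$-elliptic in $M$, and let
$u\in W^2_{q,\mathrm{loc}}(\bR^d)$ satisfy
\[
A(D^2u,x)=0\quad\text{a.e.\ in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
\]
Let $z\in\Omega$, $0<r\le1/n$, and $\lambda>0$. Suppose that

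\textup{(a)} $\fint_{B_\rho(z)}|D^2u|^q\,dx\le\lambda^q$ for all $\rho\ge r$;

\textup{(b)} $|Du|\le\lambda/n$ on $\partial\Omega$;

\textup{(c)} for some convex $\delta$-elliptic $\bar F$ with $\bar F(0)=0$
and all $M\in\cS$,
\[
\int_{\Omega_{nr}(z)}|A(M,x)-\bar F(M)|\,dx\le r^d(|M|+\lambda)/n.
\]
Then
\begin{equation}\label{osc}
\int_{\Omega_r(z)}|D^2u-m(z,r)|\,dx\le\varepsilon\lambda|B_r|.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that for every $n$ there is a counterexample
$u_n,A_n,\bar F_n,z_n,r_n,\lambda_n$. Replacing $u_n$, $A_n(M,x)$, and
$\bar F_n(M)$ by $u_n/\lambda_n$, $A_n(\lambda_nM,x)/\lambda_n$, and
$\bar F_n(\lambda_nM)/\lambda_n$, we may take $\lambda_n=1$. Put
\[
v_n(x)=\frac{u_n(z_n+r_nx)-u_n(z_n)-r_nDu_n(z_n)\cdot x}{r_n^2},\qquad
U_n=\frac{\Omega-z_n}{r_n},
\]
and $\tilde A_n(M,x)=A_n(M,z_n+r_nx)$. Then $\tilde A_n(D^2v_n,x)=0$ in
$U_n$, and
\begin{gather}
\fint_{B_R}|D^2v_n|^q\,dx\le1\qquad(R\ge1),\label{b1}\\
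\int_{U_n\cap B_n}|\tilde A_n(M,x)-\bar F_n(M)|\,dx\le(|M|+1)/n.\label{b2}
\end{gather}
By \eqref{morrey} and \eqref{b1}, along a subsequence $v_n\to v$ in
$C^1_{\mathrm{loc}}(\bR^d)$ and weakly in $W^2_{q,\mathrm{loc}}(\bR^d)$,
with $|v|\le N(1+|x|^2)$. We may also assume that $\bar F_n$ converges
locally uniformly to a convex $\delta$-elliptic $\bar F$. Finally, since
$r_n\to0$ and $\partial\Omega\in C^2$, we may assume one of two things.
Either $\dist(0,\partial U_n)\to\infty$, and we put $U=\bR^d$, or $U_n$
converges to an open half-space $U$, the boundaries converging locally as
$C^1$ graphs.

\emph{Step 1: $v$ is affine on $\partial U$.} Let $U$ be a half-space with
inner unit normal $\nu$. Take $b,b'\in\partial U$ and points $b_n\to b$,
$b'_n\to b'$ on $\partial U_n$. The inner unit normals $\nu_n,\nu'_n$ at
these points tend to $\nu$, and $|\nu_n-\nu_n'|\le Nr_n|b_n-b'_n|$. On
$\partial\Omega$ the gradient of $u_n$ is normal, so by (b)
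\[
Dv_n(b_n)-Dv_n(b_n')=r_n^{-1}(c_n\nu_n-c'_n\nu'_n),\qquad |c_n|,|c_n'|\le1/n.
\]
This vector differs from a multiple of $\nu_n$ by $O(1/n)$. Hence
$Dv(b)-Dv(b')$ is parallel to $\nu$, that is, the tangential gradient of
$v$ is constant on $\partial U$.

\emph{Step 2: $v$ is a quadratic polynomial in $U$.} Let $B\Subset U$ be a
ball. By \eqref{b2}, $\tilde A_n(M,\cdot)\to\bar F(M)$ in $L_1(B)$ for each
$M$. These functions have a common Lipschitz constant in $M$, so for every
$T$
\[
\sup_{|M|\le T}|\tilde A_n(M,\cdot)-\bar F(M)|\to0\quad\text{in }L_1(B).
\]
The left-hand side dominates $|\bar F(D^2v_n)|$ outside the set
$\{|D^2v_n|>T\}$, whose measure in $B$ is at most $NT^{-q}$. Thus
$\bar F(D^2v_n)\to0$ in measure on $B$. This sequence is bounded in
$L_q(B)$, and so
\begin{equation}\label{b3}
\bar F(D^2v_n)\to0\quad\text{in }L_d(B).
\end{equation}

Suppose that $\phi\in C^2$, that $v-\phi$ has a strict local minimum at
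$y\in U$, and that $\bar F(D^2\phi(y))>0$. Choose a small ball $B$ about $y$
in which $\bar F(D^2\phi)\ge0$, and add a constant to $\phi$ so that
$\phi\le v$ on $\partial B$ and $\phi(y)>v(y)$. For some measurable
$\cS_\delta$-valued $a_n$,
\[
a_n:D^2(\phi-v_n)=\bar F(D^2\phi)-\bar F(D^2v_n)\ge-\bar F(D^2v_n)
\quad\text{in }B.
\]
Now \eqref{abp} and \eqref{b3} give $\phi(y)\le v(y)$, a contradiction.
Maxima are treated in the same way. So $v$ is a viscosity solution, and by
Corollary \ref{c:liou} its Hessian in $U$ is a constant matrix $M_0$, with
$\bar F(M_0)=0$.

\emph{Step 3: the Hessians converge strongly.} By convexity there is
$a\in\cS_\delta$ such that $\bar F(M)\ge a:(M-M_0)$ for all $M$. On a ball
$B\Subset U$ the functions
\[
f_n:=a:D^2(v_n-v)\le\bar F(D^2v_n)
\]
tend to zero weakly in $L_q(B)$, and $f_n^+\to0$ in $L_1(B)$ by \eqref{b3}.
Therefore
\[
\int_B|f_n|\,dx=2\int_Bf_n^+\,dx-\int_Bf_n\,dx\to0,
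\]
and by interpolation $f_n\to0$ in $L_s(B)$ for $1<s<q$. Estimate \eqref{cz}
shows that $D^2v_n\to M_0$ in $L_{1,\mathrm{loc}}(U)$. By \eqref{b1} the
$D^2v_n$ are uniformly integrable on $B_1$, so a thin strip along
$\partial U$ contributes little, and
\[
\int_{U_n\cap B_1}|D^2v_n-M_0|\,dx\to0.
\]
Replacing $M_0$ by the mean of $D^2v_n$ over $U_n\cap B_1$ at most doubles
this integral. Hence \eqref{osc} holds for $u_n$ when $n$ is large, contrary
to the choice of $u_n$.
\end{proof}

\section{Global a priori estimate}

\begin{theorem}\label{t:apriori}
There is $\theta=\theta(d,p,\delta,\Omega)\in(0,1]$ such that, under
Assumptions \ref{a1}--\ref{a3}, every $u\in\WO^2_p(\Omega)$ satisfies
\[
\|u\|_{W^2_p(\Omega)}\le
N\big(\|H[u]\|_{L_p(\Omega)}+\|\bar G\|_{L_p(\Omega)}+t_0\big),
\]
where $N=N(K_0,d,p,\delta,R_0,\Omega)$.
\end{theorem}

\begin{proof}
In this proof $C$ stands for constants depending only on $d,p,\Omega$. For
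instance, $|B_r|\le C|\Omega_r(z)|$ when $z\in\Omega$ and $r\le1$. We may
assume $u\not\equiv0$, and we extend $u$ so that
$\|u\|_{W^2_p(\bR^d)}\le C\|u\|_{W^2_p(\Omega)}$. Let $q=(d+p)/2$, let
$\varepsilon>0$ be a number to be chosen below, take $n$ from Lemma
\ref{l:osc}, and set
\[
\theta=(2n)^{-d-1},\qquad r_0=R_0/n.
\]

The function $A(M,x)=H(u(x),Du(x),M,x)-H[u](x)$ is $\delta$-elliptic in $M$,
and $A(D^2u,x)=0$. Define
\[
k=|H[u]|+\bar G+N(\|u\|_{C^1(\bar\Omega)}+t_0)\quad\text{in }\Omega,
\qquad k=0\quad\text{elsewhere},
\]
where $N\ge1$ is large. We use Assumption \ref{a2}, together with
\eqref{vmo} for $|M|>t_0$ and the Lipschitz bounds on $F$ and $\bar F$ for
$|M|\le t_0$. They give, for $z\in\Omega$, $\rho\le R_0$, and all $M$,
\begin{equation}\label{close}
\int_{\Omega_\rho(z)}|A(M,x)-\bar F_{z,\rho}(M)|\,dx\le
\int_{B_\rho(z)}(\theta|M|+k)\,dx.
\end{equation}
Let $\bM$ be the maximal operator over all open balls containing a given
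point, and put
\[
\Phi=\big(\bM|D^2u|^q\big)^{1/q}+\theta^{-1}\bM k.
\]
Let $z\in\Omega$, $r\le r_0$, and $y\in\Omega_r(z)$ with $\Phi(y)<\infty$.
The hypotheses of Lemma \ref{l:osc} hold with $\lambda=\Phi(y)$. Indeed,
(a) is clear, and (b) holds because
$\|u\|_{C^1(\bar\Omega)}\le\bM k(y)\le\theta\lambda$. For $\rho=nr$ the
right-hand side of \eqref{close} is at most $\theta(|M|+\lambda)(2nr)^d$,
which gives (c). Averaging \eqref{osc} over $y$, we obtain
\begin{equation}\label{osc2}
\int_{\Omega_r(z)}|D^2u-m(z,r)|\,dx\le C\varepsilon\int_{\Omega_r(z)}\Phi\,dx
\qquad(z\in\Omega,\ r\le r_0).
\end{equation}

By the divergence theorem,
$|m(z,r_0)|\le\lambda_0:=N\|u\|_{C^1(\bar\Omega)}$ for all $z\in\Omega$. Fix
$\lambda>\lambda_0$ and let $E_\lambda=\{x\in\Omega:|D^2u(x)|>2\lambda\}$.
If $z\in E_\lambda$ is a Lebesgue point of $D^2u$, then by continuity
$|m(z,r)|=\lambda$ for some $r<r_0$. For this $r$ we have $C\Phi\ge\lambda$
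on $B_r(z)$, and $|D^2u-m(z,r)|>\lambda$ on $E_\lambda$. So \eqref{osc2}
yields
\[
\lambda|E_\lambda\cap B_r(z)|\le
C\varepsilon\int_{\Omega_r(z)\cap\{C\Phi\ge\lambda\}}\Phi\,dx.
\]
By Besicovitch's theorem, countably many of these balls, with overlap
bounded in terms of $d$, cover almost all of $E_\lambda$. Hence
\[
\lambda|E_\lambda|\le C\varepsilon\int_{\Omega\cap\{C\Phi\ge\lambda\}}\Phi\,dx.
\]
Multiply by $\lambda^{p-2}$ and integrate over $\lambda>\lambda_0$ to get
\[
\|D^2u\|^p_{L_p(\Omega)}\le C\varepsilon\|\Phi\|_{L_p(\Omega)}^p+C\lambda_0^p.
\]
Since $q<p$, the Hardy--Littlewood theorem now gives
\[
\|u\|_{W^2_p(\Omega)}\le C\varepsilon^{1/p}\|u\|_{W^2_p(\Omega)}
+N\|k\|_{L_p(\Omega)}.
\]
Choose $\varepsilon$ so that $C\varepsilon^{1/p}=1/2$. This fixes $n$ and
$\theta$ in terms of $d,p,\delta,\Omega$ alone.

It remains to remove $\|u\|_{C^1(\bar\Omega)}$ from $k$. The embedding
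$W^2_p(\Omega)\subset C^1(\bar\Omega)$ is compact, so for every $\eta>0$
\[
\|u\|_{C^1(\bar\Omega)}\le\eta\|u\|_{W^2_p(\Omega)}+N_\eta\sup_\Omega|u|.
\]
Finally, $\sup_\Omega|u|\le N(\|H[u]\|_{L_p(\Omega)}+\|\bar G\|_{L_p(\Omega)})$
by \eqref{stab} with $v=0$, because $|H[0]|\le\bar G$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

For $t\in[0,1]$ put
\[
Q(u,x)=H(u,x)-\delta\tr u'',\qquad
H_t=\delta\tr u''+tQ=(1-t)\delta\tr u''+tH.
\]
If $H$ satisfies Assumption \ref{a1}, then so does $H_t$, and $Q$ is
nondecreasing in $u''$. No convexity is involved in the next result.

\begin{theorem}\label{t:cont}
Let Assumption \ref{a1} hold and let $H[0]\in L_p(\Omega)$. Suppose that
there are constants $N_0,K>0$ such that
\begin{equation}\label{path}
\|u\|_{W^2_p(\Omega)}\le N_0\|H_t[u]\|_{L_p(\Omega)}+K
\qquad\text{for all }t\in[0,1],\ u\in\WO^2_p(\Omega).
\end{equation}
Then $u\mapsto H[u]$ maps $\WO^2_p(\Omega)$ onto $L_p(\Omega)$.
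\end{theorem}

\begin{proof}
The map $H_0=\delta\Delta$ is onto. So it suffices to find $\tau_0>0$ such
that, whenever $H_s$ is onto and $t=s+\tau\le1$ with $0<\tau\le\tau_0$, the
map $H_t=H_s+\tau Q$ is onto as well.

\emph{Step 1: a monotone approximation of $Q$.} Let $h\in(0,1)$,
$w\in W^2_p(\Omega)$, and $x\in\Omega$. If $\dist(x,\partial\Omega)\le h$,
put $Q_h[w](x)=0$. Otherwise call $M\in\cS$ \emph{admissible} if
\[
\Delta_yw(x):=w(x+y)+w(x-y)-2w(x)\le My\cdot y\qquad\text{for all }|y|=h,
\]
and put
\[
Q_h[w](x)=\inf\{Q(w(x),Dw(x),M,x):M\text{ is admissible}\}.
\]
This function is measurable, since the infimum may be restricted to
rational $M$ for which the inequality is strict. It has three properties.

First, let $\mu=h^{-2}\max_{|y|=h}|\Delta_yw(x)|$. Then $\mu I$ is
admissible and every admissible $M$ satisfies $M\ge-\mu I$. Hence
$|Q_h[w]|\le|H[0]|+N(|w|+|Dw|+\mu)$. By \eqref{morrey},
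$\mu^p\le N\fint_{B_h(x)}|D^2w|^p$. Integrating in $x$, we find
\begin{equation}\label{q1}
\|Q_h[w]\|_{L_p(\Omega)}\le N_1\|w\|_{W^2_p(\Omega)}+\|H[0]\|_{L_p(\Omega)},
\end{equation}
with $N_1$ independent of $h$.

Second, if $M$ is admissible for $w$, then $M+4h^{-2}\sup|w-\tilde w|\,I$ is
admissible for $\tilde w$. Therefore
\begin{equation}\label{q2}
|Q_h[w]-Q_h[\tilde w]|\le Nh^{-2}\|w-\tilde w\|_{C^1(\bar\Omega)}.
\end{equation}

Third, let $\dist(x,\partial\Omega)>h$ and let $\phi$ be a quadratic
polynomial with Hessian $M$. If the minimum of $w-\phi$ over $\bar B_h(x)$
is attained at $x$, then $\Delta_yw(x)\ge My\cdot y$ for $|y|=h$. So every
admissible matrix is at least $M$, and
\begin{equation}\label{q3}
Q_h[w](x)\ge Q(w(x),Dw(x),M,x).
\end{equation}
If instead the maximum is attained at $x$, then $M$ is admissible and the
reverse inequality holds.

\emph{Step 2: the approximate equation.} Set $\tau_0=1/(2N_0N_1)$. Given
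$f\in L_p(\Omega)$, let $\cK$ be the closed ball in $\WO^2_p(\Omega)$ with
center $0$ and radius
\[
2\big(N_0\|f\|_{L_p(\Omega)}+N_0\|H[0]\|_{L_p(\Omega)}+K\big).
\]
It is a compact convex subset of $C^1(\bar\Omega)$. For $w\in\cK$ let
$Tw\in\WO^2_p(\Omega)$ be the unique solution of
\[
H_s[Tw]=f-\tau Q_h[w].
\]
By \eqref{path} and \eqref{q1}, $T$ maps $\cK$ into itself. By \eqref{q2}
and \eqref{stab} for $H_s$, it is continuous from the $C^1$ norm to the
uniform norm, and these norms define the same topology on the compact set
$\cK$. Schauder's theorem gives $u_h\in\cK$ with
\begin{equation}\label{approx}
H_s[u_h]+\tau Q_h[u_h]=f.
\end{equation}
Along a sequence $h\to0$, the $u_h$ converge in $C^1(\bar\Omega)$ to some
$u\in\cK$.

\emph{Step 3: the limit solves $H_t[u]=f$.} Put
\[
A(M,x)=H_t(u(x),Du(x),M,x)-f(x).
\]
At almost every $z\in\Omega$, the function $u$ has a second-order Taylor
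expansion with Hessian $D^2u(z)$, and $z$ is an $L_d$-Lebesgue point of
$A(M,\cdot)$ for every $M$. (Use a countable dense set of $M$ and Lipschitz
continuity.) Fix such a point $z$ and $\varepsilon>0$. Let
$M=D^2u(z)-4\varepsilon I$, and let $\phi$ be the quadratic polynomial with
Hessian $M$ that agrees with $u$ to first order at $z$. For small $r$,
\[
u(x)-\phi(x)\ge\varepsilon|x-z|^2\qquad\text{in }\bar B_{2r}(z)\subset\Omega.
\]
Take $h<r$ so small that $|u_h-u|\le\varepsilon r^2/8$, and let
$w=u_h-\phi$. For $|\xi|\le\varepsilon r/4$, the function
$w(x)-\xi\cdot(x-z)$ is at most $\varepsilon r^2/8$ at $z$ and at least
$3\varepsilon r^2/8$ where $r\le|x-z|\le2r$. Its minimum over
$\bar B_{2r}(z)$ is therefore attained only in $B_r(z)$. Let $\Gamma$ be the
compact set of all minimum points for all such $\xi$. Then
$Dw(\Gamma)\supset B_{\varepsilon r/4}$.

Almost everywhere on $\Gamma$ we have $D^2w\ge0$, and \eqref{q3} applies to
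$u_h$ with the polynomial $\phi+\xi\cdot x$. So \eqref{approx} and the
ellipticity of $H_s$ give
\[
f\ge H_s(u_h,Du_h,M,x)+\delta\Delta w+\tau Q(u_h,Du_h,M,x)
\qquad\text{a.e.\ on }\Gamma.
\]
Consequently,
\[
0\le\delta\Delta w\le A^-(M,x)+N\|u_h-u\|_{C^1(\bar\Omega)}
\qquad\text{a.e.\ on }\Gamma.
\]
Apply \eqref{area}, use $0\le\det D^2w\le(\Delta w)^d$ on $\Gamma$, and let
$h\to0$. We obtain
\[
|B_{\varepsilon r/4}|\le\delta^{-d}\int_{B_r(z)}\big(A^-(M,x)\big)^d\,dx.
\]
Dividing by $|B_r|$ and letting $r\to0$ gives
$A^-(M,z)\ge\delta\varepsilon/4$, so that $A(M,z)<0$. As $\varepsilon\to0$
this becomes $H_t[u](z)\le f(z)$. The same argument with
$M=D^2u(z)+4\varepsilon I$, $w=\phi-u_h$, and the reverse of \eqref{q3}
gives $H_t[u](z)\ge f(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $\theta$ from Theorem \ref{t:apriori}, and suppose first that $g=0$.
Each $H_t$ satisfies Assumptions \ref{a1}--\ref{a3} with
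\[
(1-t)\delta\tr u''+tF,\qquad tG,\qquad(1-t)\delta\tr u''+t\bar F,\qquad K_0+d
\]
in place of $F$, $G$, $\bar F$, $K_0$, and with the same
$\delta,\theta,R_0,t_0,\bar G$. Since $\theta$ does not depend on $K_0$,
Theorem \ref{t:apriori} yields \eqref{path}. Theorem \ref{t:cont} provides a
solution of $H[u]=0$, and Theorem \ref{t:apriori} gives (ii).

For general $g$ consider
\[
\hat H(u,x)=H\big(u'+(g(x),Dg(x)),\,u''+D^2g(x),\,x\big).
\]
This function satisfies Assumption \ref{a1} and differs from $H$ by at most
$N(|g|+|Dg|+|D^2g|)$. So the other two assumptions hold with the same $F$
once this quantity is added to $\bar G$. If $v\in\WO^2_p(\Omega)$ solves
$\hat H[v]=0$, then $u=v+g$ solves the original problem and satisfies (ii).
Uniqueness follows from \eqref{stab}.
\end{proof}

\end{document}
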